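\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Hel}{\mathrm{Hel}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\BB}{\textsc{Bayesian~Bandit}}

\begin{document}
\title{A Greedy Algorithm Approximates the Bayes-Optimal Regret\\ of Correlated Bandits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\BB{} is the standard formulation of the tradeoff between exploration and exploitation. One of $n$ hypotheses is drawn from a known prior, it determines the outcome distribution of every action, and a policy must choose $T$ actions so as to minimize its expected regret. The search problem studied under the name \textsc{Decision~Tree}, with guesses allowed, is a special case, and there the greedy algorithm is an $O(\log n)$ approximation. To our knowledge, no comparable guarantee was known for \BB{} with correlated actions.

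We give a polynomial time greedy policy whose regret on every instance is
\[
O(\log^2(nT))\cdot(\OPT+1)+O\bigl(\sigma\sqrt T\log(nT)\bigr),
\]
where $\OPT$ is the regret of the Bayes-optimal policy for that instance and $\sigma^2$ bounds the variance of a reward. Both terms are needed. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, the factor cannot be $o(\log(nT))$, and with any polylogarithmic factor the additive term cannot be $T^{1/2-\varepsilon}$. For deterministic outcomes we obtain the tight bound $O(\log(nT))\cdot(\OPT+1)$. When the best mean reward is known in advance, we show that information-directed sampling already achieves the factor $O(\log n)$. The main result extends to discounted and to worst-case regret, and to episodic Bayesian reinforcement learning, with a guarantee that does not depend on the number of states or controls.
\end{abstract}

\section{Introduction}

An instance of \BB{} lists $n$ weighted hypotheses, $m$ actions, and the distribution of the outcome of each action under each hypothesis. Every outcome carries a reward in $[0,1]$. One hypothesis is drawn according to the weights and kept hidden. A policy then takes $T$ actions, one at a time, and sees their outcomes. Its \emph{regret} is the expected reward it loses compared with a player who is told the hypothesis. The policy of least regret, called \emph{Bayes-optimal}, is given by a dynamic program with exponentially many states.

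One special case has a long history in approximation algorithms. Suppose that each action is either a noiseless test with reward $0$, or a guess, with reward $1$ if it names the hidden hypothesis. Minimizing regret then means minimizing the number of rounds before the first correct guess. This is \textsc{Decision~Tree}, with guesses counted among the tests. Greedy algorithms approximate \textsc{Decision~Tree} within a logarithmic factor \cite{KPB99,Das04,GB09}. Li, Liang and Mussmann \cite{LLM20} determined the ratio of greedy for uniform weights up to a constant. They applied it to noisy tests, and asked what happens when tests have different costs.

In that literature the cost of a test is usually fixed in advance, and the learner must find the hypothesis. In a clinical trial or a recommender system, the cost of an experiment depends on the hidden hypothesis, and the learner must also decide what is worth finding out. Much less is known about approximating the optimum in this setting. The Gittins index \cite{Git79} and the approximation algorithms built on linear programming \cite{GM07,GKMR11} require the actions to be independent. For correlated actions there are general regret bounds \cite{RV16,RV18,FKQR21,FGH23}, but they are governed by the hardest prior or hardest model in a class. The optimum for the given prior can be far smaller.

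We show that the optimal regret can be approximated for every prior, every pattern of correlation and every kind of noise. Section~\ref{sec:rel} compares this with earlier work in more detail.

\subsection{Our contributions}
Write $\ell=\ln(nT)$, let $\OPT$ be the Bayes-optimal regret, and let $\sigma^2\le 1/4$ bound the variance of a single reward.
\begin{itemize}
\item \textbf{Greedy algorithm.} We give a polynomial time policy with regret $O(\ell^2)(\OPT+1)+O(\sigma\ell\sqrt T)$. It looks only one step ahead. The guarantee does not depend on the number of actions, on the smallest weight, or on how well separated the hypotheses are. Discounted and prior-free versions follow.

\item \textbf{Logarithmic ratios.} For deterministic outcomes we achieve $O(\ell)(\OPT+1)$. If all hypotheses have the same best mean reward, we achieve $O(\log n)(\OPT+1)+O(\sigma\sqrt{T\log n})$. The latter bound also holds for the information-directed sampling algorithm of Russo and Van Roy \cite{RV18}.

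\item \textbf{Reinforcement learning.} If the hypotheses are Markov decision processes with episodes of length $H$, there are exponentially many ways to play an episode. Our policy still runs in polynomial time, and its factor is $O(H^2\ell^3)$.

\item \textbf{Approximation ratio tightness.} Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, a factor $\Omega(\ell)$ is necessary even for deterministic outcomes. With noisy rewards, no polylogarithmic factor is possible with an additive term $T^{1/2-\varepsilon}$. So the deterministic case is settled up to a constant. In the general case a gap between $\ell$ and $\ell^2$ remains.
\end{itemize}

\subsection{Techniques}
To analyze greedy for \textsc{Decision~Tree}, one follows the majority answers down the optimal tree. The resulting path is a fixed list of tests, with which a greedy choice can be compared. Li, Liang and Mussmann use this path to connect the problem to \textsc{Min~Sum~Set~Cover}. We do the same with the optimal bandit policy, feeding it outcomes drawn from the current predictive distributions. Running a policy against such a reference model is also the basis of the minimax lower bounds in \cite{FKQR21,FGH23,GR23}.

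The new difficulty comes from unlikely hypotheses under which much better rewards are available. Ruling out a hypothesis of weight $\varepsilon$ yields almost no information, but ignoring it can cost $\varepsilon T$. A policy that buys the cheapest information may therefore spend heavily on irrelevant questions first. We add a bonus for evidence about any hypothesis whose best mean reward exceeds the posterior median. The bonus is proportional to that excess and to the elapsed time. It is large enough to make one step of greedy competitive with the optimal policy. At the same time, all the bonuses together amount to about half of the regret, so they can be absorbed.

\subsection{Organization of paper}
Section~\ref{sec:pre} defines the problem and the algorithm, and Section~\ref{sec:res} states the results. Section~\ref{sec:sketch} outlines the main proof. Section~\ref{sec:det} treats the simpler deterministic case, and Section~\ref{sec:main} the general case. Related work and open questions are in Sections~\ref{sec:rel} and~\ref{sec:con}. The appendices cover reinforcement learning, the hardness results, and two corollaries.

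\section{Preliminaries}\label{sec:pre}

Let $[n]=\{1,\dots,n\}$ and $x_+=\max(x,0)$. We assume $n,T\ge2$ and put $\ell=\ln(nT)$. Constants in $O(\cdot)$ are absolute.

The hidden hypothesis $h^*$ equals $h\in[n]$ with probability $p_h>0$. Each time action $j\in[m]$ is played, a fresh outcome $y$ is drawn from a distribution $P_{j,h^*}$ on a finite set. The policy sees $y$ and receives a reward $r(j,y)\in[0,1]$. The weights, distributions and rewards are listed in the input. Let $\mu_j(h)$ be the mean reward of $j$ under $h$, and let $\sigma^2\le1/4$ bound its variance for all $j$ and $h$. Put
\[
b_h=\max_j\mu_j(h),\qquad \Delta_j(h)=b_h-\mu_j(h)\in[0,1].
\]
We call $b_h$ the \emph{value} of $h$. A policy, possibly randomized, that plays $J_1,J_2,\dots$ has regret
\[
\Reg(T)=\E\sum_{t=1}^T\Delta_{J_t}(h^*).
\]
Its \emph{regret under $h$} is the same expectation conditioned on $h^*=h$. The minimum of $\Reg(T)$ over all policies is $\OPT(T)$. It is nondecreasing in $T$ and is attained by a deterministic policy. We take policies to be defined on all histories, including impossible ones. Polynomial time means polynomial in $T$ and the input length.

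For distributions $P,Q$, the squared Hellinger distance is
\[
\Hel(P,Q)=1-\sum_y\sqrt{P(y)Q(y)}=\tfrac12\sum_y\bigl(\sqrt{P(y)}-\sqrt{Q(y)}\bigr)^2 .
\]
Its square root is a metric, it does not increase when we pass to marginals, and $\Hel\le\KL/2$, with $\KL$ measured in nats. When a posterior $q$ is understood, a bar denotes the average over $h\sim q$, as in $\bar b=\sum_hq_hb_h$. The \emph{predictive distribution} and \emph{information gain} of action $j$ are
\[
M_j=\sum_hq_hP_{j,h},\qquad I_j=\sum_hq_h\KL(P_{j,h}\|M_j).
\]

\begin{definition}
A \emph{surrogate} assigns to each posterior $q$ and action $j$ a distribution $R_j$ on outcomes and numbers $D_j(h)\ge\Hel(P_{j,h},R_j)$ for $h\in[n]$. We write $\rho_j$ for the mean reward under $R_j$. The \emph{standard surrogate} has $R_j=M_j$ and $D_j(h)=\Hel(P_{j,h},M_j)$.
\end{definition}

Only Appendix~\ref{app:mdp} uses a nonstandard surrogate. For the standard one, $\bar b-\rho_j$ is the expected regret of action $j$, and $\bar D_j\le I_j/2$.

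\begin{definition}\label{def:greedy}
The \emph{greedy algorithm} with parameter $\Gamma\ge1$ acts as follows in round $t$.
\begin{enumerate}
\item Compute the posterior $q$ and a median $\beta$ of the value, so that $\{h:b_h\ge\beta\}$ and $\{h:b_h\le\beta\}$ both have $q$-mass at least $1/2$. Put $a_h=(b_h-\beta)_+$ and $\Lambda=(t-1)/(2\Gamma)$.
\item Give each action $j$ the \emph{index}
\[
N_j=\bar b-\rho_j-\Lambda\sum_hq_ha_hD_j(h).
\]
\item Let $j_1$ minimize $N_j$. If $N_{j_1}\le0$, play $j_1$.
\item Otherwise let $j_2$ maximize $\bar D_j/N_j$. Play $j_2$ with probability $N_{j_1}/(N_{j_1}+N_{j_2})$, and play $j_1$ with the remaining probability.
\end{enumerate}
\end{definition}

The last step spends equal amounts of index on the best action for exploiting and on the cheapest source of information.

\section{Our results}\label{sec:res}

\subsection{Greedy algorithm}

\begin{theorem}\label{thm:main}
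On every instance of \BB, the greedy algorithm with the standard surrogate and $\Gamma=3\ell$ runs in polynomial time and satisfies, for all integers $1\le K\le T'\le T$,
\begin{equation}\label{eq:main}
\Reg(T')\le O\Bigl(\ell^2+\frac{T'}K\Bigr)\cdot\bigl(\OPT(K)+\sigma\sqrt K+1\bigr).
\end{equation}
In particular, taking $K=\lceil T'/\ell^2\rceil$,
\begin{equation}\label{eq:main2}
\Reg(T')\le O(\ell^2)\cdot(\OPT(T')+1)+O(\sigma\ell\sqrt{T'}).
\end{equation}
\end{theorem}

Bound \eqref{eq:main} is often stronger than \eqref{eq:main2}. If $\OPT(K)$ grows like $K^{2/3}$, for example, it loses only a factor $O(\ell^{2/3})$. The next two corollaries are proved in Appendix~\ref{app:cor}. The first concerns the discounted objective of Gittins.

\begin{corollary}\label{cor:disc}
Let $\gamma\in(0,1)$, weight the regret of round $t$ by $\gamma^{t-1}$, and let $\OPT_\gamma$ be the optimum over an infinite horizon. With $T=\lceil(1-\gamma)^{-2}\rceil$, the greedy algorithm has discounted regret $O(\ell^2)(\OPT_\gamma+1)+O(\sigma\ell/\sqrt{1-\gamma})$.
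\end{corollary}

\begin{corollary}\label{cor:profile}
Given $v_1,\dots,v_n$ such that some policy has regret at most $v_h$ under each $h$, a randomized polynomial time policy achieves regret $O(\ell^2)(v_h+1)+O(\sigma\ell\sqrt T)$ under each $h$.
\end{corollary}

\subsection{Logarithmic ratios}

\begin{theorem}\label{thm:det}
If every $P_{j,h}$ is a point mass, then a deterministic polynomial time policy has $\Reg(T)\le O(\ell)\cdot(\OPT(T)+1)$.
\end{theorem}

\emph{Information-directed sampling} \cite{RV18}, in the version that measures information about $h^*$, draws its action from a distribution $x$ minimizing $(\sum_jx_j\bar\Delta_j)^2/\sum_jx_jI_j$. If some $\bar\Delta_j$ is zero or all $I_j$ are zero, it plays an action minimizing $\bar\Delta_j$.

\begin{theorem}\label{thm:known}
If all hypotheses have the same value, then both the greedy algorithm and information-directed sampling satisfy
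\[
\Reg(T)\le O(\log n)\cdot(\OPT(T)+1)+O(\sigma\sqrt{T\log n}).
\]
\end{theorem}

\subsection{Reinforcement learning}
Now let each hypothesis be an explicitly given Markov decision process. All of them have the same states, controls and start state. Hypothesis $h$ specifies the distribution $P_h(\cdot\mid i,s,u)$ of the next state when control $u$ is used in state $s$ at step $i\in[H]$. Each transition has a known reward in $[0,1/H]$; unknown or random rewards can be encoded in the next state. The same hidden process governs $T$ episodes. Regret is measured against the optimal value of that process. The Bayes-optimal policy may adapt both within and between episodes.

\begin{theorem}\label{thm:mdp}
In this setting a polynomial time policy satisfies
\[
\Reg(T)\le O(H^2\ell^3)\cdot(\OPT(T)+1)+O(H\ell^{3/2}\sqrt T).
\]
\end{theorem}

\subsection{Approximation ratio tightness}
Both statements below assume $\mathrm{NP}\not\subseteq\mathrm{BPP}$ and are proved in Appendix~\ref{app:hard}. The first matches Theorem~\ref{thm:det}.

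\begin{proposition}\label{prop:mult}
For every $\varepsilon\in(0,1)$ there is $c>0$ such that no polynomial time policy guarantees $\Reg(T)\le c\,\ell\cdot\OPT(T)+T^{1-\varepsilon}$, even for deterministic outcomes.
\end{proposition}

The second shows that the additive term in Theorem~\ref{thm:main} has the right exponent. The obstacle is computational, since the optimal policy faces the same noise.

\begin{proposition}\label{prop:add}
For every $\varepsilon\in(0,1/2)$ and $c>0$, no polynomial time policy guarantees $\Reg(T)\le \ell^{\,c}\cdot\OPT(T)+T^{1/2-\varepsilon}$.
\end{proposition}

\section{Sketch of proof of Theorem~\ref{thm:main}}\label{sec:sketch}

The expected regret of a round is the index of the action played plus the bonus that was subtracted from it. We bound the two totals separately. Let $U_h$ be the regret under $h$ of the optimal $K$-round policy, plus $\sigma\sqrt K+1$.

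\paragraph{Finding a good action.}
Rewards are observed. So if action $j$ says little about $h$, then $\mu_j(h)\approx\rho_j$, and
\[
\Delta_j(h)\approx(b_h-\beta)+(\beta-\rho_j).
\]
The first term is a cost of waiting, and depends only on $h$. The second is a price of acting, and depends only on $j$. Run the optimal policy on outcomes drawn from the $R_j$ for $k$ rounds, with $k$ of order $\min(K,\Lambda)$, and stop early if the prices paid become large. For each $h$ of value at least $\beta$, there are two cases. If this run resembles the true run under $h$, then its regret under $h$ is $O(U_h)$. If it does not, then it gathers evidence about $h$, and the bonus pays for the waiting. Averaging over the run gives one action with $N_j=O(\bar U)(\bar D_j+1/k)$.

\paragraph{Bounding the indices.}
The greedy mixture satisfies the same inequality, although it knows neither $\bar U$ nor $k$. With high probability the terms $\bar D_j$ sum to $O(\ell^2)$, because there is little entropy to remove. The terms $1/k$ sum to $O(\Gamma\ln T+T/K)$.

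\paragraph{Bounding the bonuses.}
A plausible hypothesis cannot have a value much below the average reward collected so far, and hence neither can the median $\beta$. So $(t-1)a_{h^*}$ is at most the regret so far, up to lower order terms. The evidence $D_j(h^*)$ about the true hypothesis sums to at most $\Gamma$. The bonuses therefore total about half of the regret at most.

\section{Proof of Theorem~\ref{thm:det}}\label{sec:det}

\subsection{Algorithm}
Let $S$ be the set of hypotheses consistent with the history. In this section only, let $\beta$ be the largest reward seen so far, or $0$ at the start. Every $h\in S$ has $b_h\ge\beta$. Define the potential
\[
W=W(S,\beta)=\sum_{h\in S}p_h\,(b_h-\beta+1/T).
\]
Let $W_{j,y}$ be the potential after action $j$ returns outcome $y$. Note that $\sum_yW_{j,y}\le W$. Let
\[
G_j=1-\E_{y\sim M_j}[W_{j,y}]/W\in[0,1]
\]
be the expected relative decrease. The policy plays an action minimizing $\bar\Delta_j/(G_j+1/T)$.

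\subsection{Approximation guarantee}
Fix a deterministic optimal policy $\pi$, and let $V_h$ be its regret under $h$.

\begin{lemma}\label{lem:det}
At every state, some action $j$ satisfies $\bar\Delta_j\le24(\bar V+1)(G_j+1/T)$.
\end{lemma}
\begin{proof}
Let $y_j$ maximize $W_{j,y}$, let $r_j$ be its reward, and let $d_j$ be the posterior probability that $j$ returns a different outcome. Then $W_{j,y_j}\ge(1-G_j)W$. Every other outcome has $W_{j,y}\le W/2$, so $d_j\le2G_j$.

Start $\pi$ from its beginning and answer each action $j$ with $y_j$. Let $j_1,j_2,\dots$ be its actions, and let $\tau\le T$ be the first time at which $\sum_{i\le\tau}(G_{j_i}+1/T)\ge1/8$. Let $(S',\beta')$ be the state reached from $(S,\beta)$ after the first $\tau-1$ of these answers. Since $\sum_{i<\tau}d_{j_i}\le1/4$, we have $q(S')\ge3/4$. The term of a hypothesis in $W$ drops by the largest of the amounts that the answers would remove individually, and so by at most their sum. Hence $W(S',\beta')\ge\frac78W$.

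Put $w=W/\sum_{h\in S}p_h=\bar b-\beta+1/T$. For $i<\tau$ we have $r_{j_i}\le\beta'$ and
\[
\bar\Delta_{j_i}\le\bar b-r_{j_i}+d_{j_i}\le w+(\beta'-r_{j_i})+d_{j_i}.
\]
Under every $h\in S'$, the policy $\pi$ does play these actions and receive these rewards. Therefore
\[
\bar V\ge\sum_{i<\tau}\sum_{h\in S'}q_h\bigl[(b_h-\beta')+(\beta'-r_{j_i})\bigr]
\ge\sum_{i<\tau}\Bigl[\tfrac78w-\tfrac1T+\tfrac34(\beta'-r_{j_i})\Bigr].
\]
Combining the two displays with $\bar\Delta_{j_\tau}\le1$ gives
\[
\sum_{i\le\tau}\bar\Delta_{j_i}\le\tfrac43(\bar V+1)+\tfrac14+1\le3(\bar V+1)\le24(\bar V+1)\sum_{i\le\tau}(G_{j_i}+1/T).
\]
So one of $j_1,\dots,j_\tau$ has the required property.
\end{proof}

Let $Y$ be the sum of the values $G_j$ of the $T$ actions that our policy plays. In each round, $\bar V$ is the conditional expectation of $V_{h^*}$. So Lemma~\ref{lem:det} gives
\[
\Reg(T)\le24\,\E[(V_{h^*}+1)(Y+1)].
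\]
Since $1-G\le e^{-G}$, the potential times the exponential of the running sum of the $G_j$ is a supermartingale. The potential starts below $2$ and is always at least $p_{h^*}/T$. Thus $\E[p_{h^*}e^Y]\le2T$. Each of the events $p_{h^*}e^Y>2T^4$ and $p_{h^*}<1/(nT^3)$ has probability at most $T^{-3}$. Outside them, $Y\le\ln(2nT^7)\le7\ell$. On them, $(V_{h^*}+1)(Y+1)\le(T+1)^2$, which contributes $O(1)$ in expectation. As $\E V_{h^*}=\OPT(T)$, Theorem~\ref{thm:det} follows. \qed

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:known}}\label{sec:main}

\subsection{Notation}
Until Section~\ref{ssec:finish} the surrogate is arbitrary. Fix $K\le T'\le T$ and an optimal $K$-round policy $\pi$. Let $V_h$ be its regret under $h$, and put
\[
A=\sigma\sqrt K+1,\qquad U_h=V_h+A,\qquad \cU=\E\,U_{h^*}=\OPT(K)+A.
\]
For a posterior $q$, let $\kappa$ be the least number with $q\{h:U_h>\kappa\}\le1/4$. Then $1\le A\le\kappa\le4\bar U$.

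A superscript $t$ marks a quantity computed from the posterior at the start of round $t$ and, if it depends on an action, evaluated at $J_t$. Examples are $N^t$, $D^t(h)$, $I^t$ and $\kappa^t$. Given the history before round $t$ and the action $J_t$, the law of $h^*$ is $q^t$.

\subsection{Information inequalities}

\begin{lemma}\label{lem:change}
Let $P,Q$ be distributions and $\eta=\Hel(P,Q)$.
\begin{enumerate}
\item[(i)] If $0\le f\le B$, then $\E_Qf\le2\E_Pf+4B\eta$.
\item[(ii)] If $0\le f\le1$ has variance at most $\sigma^2$ under $P$, then $|\E_Qf-\E_Pf|\le\sigma\sqrt{8\eta}+2\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), use $Q\le2P+2(\sqrt Q-\sqrt P)^2$. For (ii), multiply the identity $Q-P=2\sqrt P(\sqrt Q-\sqrt P)+(\sqrt Q-\sqrt P)^2$ by $f-\E_Pf$, sum, and apply Cauchy--Schwarz to the first term.
\end{proof}

Since $\sigma\sqrt{8D}\le2\sigma\sqrt K\,D+\sigma/\sqrt K$, part (ii) gives, for all $j$ and $h$,
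\begin{equation}\label{eq:err}
|\mu_j(h)-\rho_j|\le2A\,D_j(h)+A/K .
\end{equation}

The next lemma is known, up to the constant \cite{Jay09}, \cite[Lemma D.2]{FHQR24}. We include a short proof.

\begin{lemma}\label{lem:chain}
Let $P,Q$ be laws of a sequence $Y_1,\dots,Y_k$, each specified by conditional distributions. Let $\eta_i$ be the squared Hellinger distance between the two conditional distributions of $Y_i$ given $Y_1,\dots,Y_{i-1}$. Then $\Hel(P,Q)\le4\,\E_Q\sum_i\eta_i$.
\end{lemma}
\begin{proof}
Let $s_i=\sqrt{P(Y_i\mid Y_{<i})/Q(Y_i\mid Y_{<i})}$. Under $Q$ and given the past, $\E(1-s_i)=\eta_i$ and $\E s_i^2\le1$, so $\E(1-s_i)^2\le2\eta_i$. Let $\varphi(u)=(1-u)_+^2$. For $0\le u\le1$,
\[
\E\varphi(us_i)\le\E\bigl((1-u)+u(1-s_i)\bigr)^2\le(1-u)^2+2u(1-u)\eta_i+2u^2\eta_i\le\varphi(u)+2\eta_i .
\]
For $u>1$ the same bound holds, because $\varphi(us_i)\le(1-s_i)^2$. Start from $u=1/2$ and write $s=\prod_is_i$. We obtain $\E_Q\varphi(s/2)\le\frac14+2\E_Q\sum_i\eta_i$. By convexity, $\varphi(s/2)\ge\frac14+\frac12(1-s)$. Finally, $\E_Q(1-s)=\Hel(P,Q)$.
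\end{proof}

We apply the lemma to runs of one policy in two environments. The choice of an action contributes nothing to the sum. A stopped run is padded with blanks, which also contribute nothing.

\begin{lemma}\label{lem:budget}
The following hold for every policy.
\begin{enumerate}
\item[(i)] $\Pr\bigl[\sum_{t\le T}\Hel(P_{J_t,h^*},M^t)>3\ell\bigr]\le T^{-3}/2$.
\item[(ii)] Given the history up to any stopping time, the expected sum of $I^t$ over the later rounds is at most $\ln n$.
\item[(iii)] $\Pr\bigl[\sum_{t\le T}I^t>\Psi\bigr]\le T^{-3}/2$, where $\Psi=3\lceil\log_2(2T^3)\rceil\ln n=O(\ell^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $Z$ be the sum. Outcome $y$ of action $j$ multiplies $q_h$ by $P_{j,h}(y)/M_j(y)$. Given $h^*=h$, it therefore multiplies $q_h^{-1/2}$ by a factor with mean $1-\Hel(P_{j,h},M_j)\le e^{-\Hel(P_{j,h},M_j)}$. Since $q_h^{-1/2}\ge1$, we get $\E[e^Z\mid h^*=h]\le p_h^{-1/2}$. Hence $\E e^Z\le\sum_h\sqrt{p_h}\le\sqrt n$, and Markov's inequality applies.

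(ii) $I^t$ is the expected decrease in round $t$ of the entropy of the posterior, which lies in $[0,\ln n]$.

(iii) Cut the rounds into segments, closing a segment as soon as its sum exceeds $2\ln n$. Each segment has sum at most $3\ln n$. By (ii), each is closed with conditional probability at most $1/2$. A total above $\Psi$ requires $\lceil\log_2(2T^3)\rceil$ closed segments.
\end{proof}

\subsection{Finding a good action}
This is the only step that uses the optimal policy.

\begin{lemma}\label{lem:key}
Let $C=6000$, fix a posterior $q$, and let $1\le k\le K$ be an integer.
\begin{enumerate}
\item[(i)] If $\Lambda\ge32k$, then some action $j$ has $N_j\le C\bar U(\bar D_j+1/k)$.
\item[(ii)] If all values are equal, then some action $j$ has $N_j\le C\kappa(\bar D_j+1/k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $c_j=(\beta-\rho_j)_+\in[0,1]$, so that $\bar b-\rho_j\le\bar a+c_j$. Call $h$ \emph{high} if $b_h\ge\beta$. The high hypotheses have mass at least $1/2$, and $a_h=0$ for all others.

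\emph{Step 1: splitting the regret.}
If $b_g\le\beta$, then $\rho_j-\beta\le\rho_j-\mu_j(g)$. Such $g$ have mass at least $1/2$, so averaging \eqref{eq:err} over them gives $(\rho_j-\beta)_+\le4A\bar D_j+2A/K$. For high $h$, a second use of \eqref{eq:err} gives
\begin{equation}\label{eq:split}
a_h+c_j=b_h-\rho_j+(\rho_j-\beta)_+\le\Delta_j(h)+2AD_j(h)+4A\bar D_j+3A/K .
\end{equation}

\emph{Step 2: the reference run.}
Start $\pi$ from its beginning and answer each action $j$ with a fresh draw from $R_j$. The posterior $q$, and hence $R_j$, stays fixed throughout. Let $j_1,j_2,\dots$ be the actions. Stop after round $\tau$, the first round in which $\sum_{i\le\tau}c_{j_i}\ge8\kappa$, or round $k$ if that comes earlier. Then $\sum_{i\le\tau}c_{j_i}\le9\kappa$. Let $x_j$ be the expected number of plays of $j$ in this run, and put
\[
\tau_0=\sum_jx_j=\E\tau,\qquad c_0=\sum_jx_jc_j,\qquad X_h=\sum_jx_jD_j(h).
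\]
By Lemma~\ref{lem:chain}, the squared Hellinger distance between this run and the run under $h$, stopped by the same rule, is at most $4X_h$.

Let $h$ be high and let $a\in\{0,a_h\}$. The variable $f=\sum_{i\le\tau}(a+c_{j_i})$ is at most $B=ak+9\kappa$. Together with \eqref{eq:split} and $\tau\le K$, this gives
\[
f\le\min\Bigl(B,\sum_{i\le\tau}\Delta_{j_i}(h)\Bigr)+\sum_{i\le\tau}\bigl(2AD_{j_i}(h)+4A\bar D_{j_i}\bigr)+3A .
\]
Under $h$, the minimum has expectation at most $V_h$. By Lemma~\ref{lem:change}(i), its expectation in the reference run is at most $2V_h+16BX_h$. Taking expectations in the reference run and using $A\le\kappa$, we obtain
\begin{equation}\label{eq:perh}
a\tau_0+c_0\le3U_h+16akX_h+146\kappa X_h+4\kappa\bar X .
\end{equation}

\emph{Step 3: the run is long or informative.}
The high hypotheses with $U_h\le\kappa$ have mass at least $1/4$, so one of them has $X_h\le4\bar X$. For this $h$ and $a=0$, inequality \eqref{eq:perh} gives $c_0\le3\kappa+588\kappa\bar X$. If $\tau_0<k/2$, then the run stops before round $k$ with probability more than $1/2$. In that case $c_0\ge4\kappa$, and so $\bar X\ge1/588$. In all cases,
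\begin{equation}\label{eq:dich}
1\le588\bar X+2\tau_0/k .
\end{equation}

\emph{Step 4: averaging.}
For (i), take $a=a_h$ in \eqref{eq:perh}, multiply by $2q_h$ and sum over the high hypotheses. This gives
\[
\bar a\tau_0+c_0\le6\bar U+32k\sum_hq_ha_hX_h+300\kappa\bar X .
\]
Using $\Lambda\ge32k$, then $\kappa\le4\bar U$, and then \eqref{eq:dich},
\[
\sum_jx_jN_j\le\bar a\tau_0+c_0-\Lambda\sum_hq_ha_hX_h
\le6\bar U+1200\bar U\bar X\le C\bar U\Bigl(\bar X+\frac{\tau_0}k\Bigr).
\]
Now $\bar X+\tau_0/k=\sum_jx_j(\bar D_j+1/k)$, so some $j$ with $x_j>0$ satisfies (i).

For (ii), all $a_h$ vanish. So $\sum_jx_jN_j\le c_0\le9\kappa\le C\kappa(\bar X+\tau_0/k)$ by \eqref{eq:dich}, and we conclude in the same way.
\end{proof}

The greedy algorithm inherits every inequality of this form.

\begin{lemma}\label{lem:mix}
Let $\lambda,\varepsilon\ge0$, and suppose some action $j$ has $N_j\le\lambda\bar D_j+\varepsilon$. Then the action $J$ drawn by the greedy algorithm has $\E N_J\le2\lambda\,\E\bar D_J+2\varepsilon$.
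\end{lemma}
\begin{proof}
We may assume $N_{j_1}>0$. Then $\E N_J=2N_{j_1}N_{j_2}/(N_{j_1}+N_{j_2})\le2N_{j_1}$, and $\E\bar D_J\ge\frac12\E N_J\cdot\bar D_{j_2}/N_{j_2}$. Dividing the hypothesis by $N_j$ gives $1\le\lambda\bar D_{j_2}/N_{j_2}+\varepsilon/N_{j_1}$. Multiply this by $\E N_J$.
\end{proof}

If the algorithm knows $N_j$ and $\bar D_j$ only up to an error $\xi$, the conclusion changes by $O((1+\lambda)\xi)$. We always have $\lambda=O(T)$, so precision $\xi=T^{-3}$ suffices. With the standard surrogate, the algorithm therefore runs in polynomial time.

\subsection{Bounding the indices and the bonuses}
In this subsection we assume that $D_j(h)\le\Gamma$ always, and that for some $\Gamma'$ the greedy run satisfies
\begin{equation}\label{eq:assume}
\Pr\Bigl[\sum_{t\le T}D^t(h^*)>\Gamma\Bigr]\le T^{-3},\qquad
\Pr\Bigl[\sum_{t\le T}\bar D^t>\Gamma'\Bigr]\le T^{-3}.
\end{equation}
Unmarked sums over $t$ run from $1$ to $T'$. Let $\cR=\sum_t\Delta_{J_t}(h^*)$, so that $\E\cR=\Reg(T')$.

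\begin{lemma}\label{lem:index}
We have $\E\sum_tN^t\le O(\Gamma\ln T+\Gamma'+T'/K)\cdot\cU$.
\end{lemma}
\begin{proof}
Put $k_t=\min(K,\lfloor\Lambda^t/32\rfloor)$. At most $64\Gamma+1$ rounds have $k_t=0$, and in them $N^t\le1$. In every other round, Lemmas~\ref{lem:key}(i) and~\ref{lem:mix} give
\[
\E N^t\le2C\,\E[\bar U^t\bar D^t]+2C\,\E[\bar U^t]/k_t=2C\,\E[U_{h^*}\bar D^t]+2C\,\cU/k_t .
\]
In these rounds $1/k_t\le1/K+128\Gamma/(t-1)$, so the terms $1/k_t$ sum to at most $T'/K+128\Gamma\ln T$. Also, $U_h\le K+A\le(T+1)\,\cU$ for every $h$. So \eqref{eq:assume} gives
\[
\E\Bigl[U_{h^*}\sum_t\bar D^t\Bigr]\le\Gamma'\cU+T^{-3}(T+1)\,\cU\cdot T\Gamma\le(\Gamma'+\Gamma)\,\cU .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:bonus}
Let $F=A(2\Gamma+T'/K)$. Then $\E\sum_t\Lambda^ta^t_{h^*}D^t(h^*)\le\frac12\Reg(T')+F+2$.
\end{lemma}
\begin{proof}
Call $h$ \emph{plausible} at round $t$ if $\sum_{s<t}D^s(h)\le\Gamma$. This depends only on the history. By \eqref{eq:err}, a plausible $h$ satisfies
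\begin{equation}\label{eq:plaus}
\Bigl|\sum_{s<t}\bigl(\mu_{J_s}(h)-\rho^s\bigr)\Bigr|\le F .
\end{equation}
The expected $q^t$-mass of the implausible hypotheses is the probability that $h^*$ is implausible, which is at most $T^{-3}$. Let $\mathcal E$ be the event that $\sum_{t\le T}D^t(h^*)\le\Gamma$ and that the implausible mass is below $1/2$ in every round. By Markov's inequality and a union bound, $\mathcal E$ fails with probability at most $T^{-3}+2T^{-2}\le3T^{-2}$.

Suppose $\mathcal E$ holds, and fix $t\le T'$. Then $h^*$ is plausible, and so is some $g$ with $b_g\le\beta^t$. Applying \eqref{eq:plaus} to both,
\[
(t-1)\beta^t\ge\sum_{s<t}\mu_{J_s}(g)\ge\sum_{s<t}\mu_{J_s}(h^*)-2F\ge(t-1)b_{h^*}-\cR-2F .
\]
Hence $(t-1)a^t_{h^*}\le\cR+2F$, and
\[
\sum_t\Lambda^ta^t_{h^*}D^t(h^*)\le\frac{\cR+2F}{2\Gamma}\sum_tD^t(h^*)\le\frac{\cR}2+F .
\]
If $\mathcal E$ fails, the sum is still at most $T^2/2$. This adds at most $3/2$ to its expectation.
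\end{proof}

\begin{lemma}\label{lem:total}
We have $\Reg(T')\le O(\Gamma\ln T+\Gamma'+T'/K)\cdot\cU$.
\end{lemma}
\begin{proof}
By the definition of the index, and because $h^*\sim q^t$ given the history and $J_t$,
\[
\Reg(T')=\E\sum_tN^t+\E\sum_t\Lambda^ta^t_{h^*}D^t(h^*)+\E\sum_t\bigl(\rho^t-\mu_{J_t}(h^*)\bigr).
\]
By \eqref{eq:assume}, $\E\sum_tD^t(h^*)\le2\Gamma$. So by \eqref{eq:err} the last term is at most $2F$. Apply Lemmas~\ref{lem:index} and~\ref{lem:bonus}, subtract $\frac12\Reg(T')$ from both sides, and use $1\le A\le\cU$.
\end{proof}

\subsection{Finishing the proofs}\label{ssec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The standard surrogate has $D_j(h)\le1$ and $\bar D_j\le I_j/2$. By Lemma~\ref{lem:budget}, condition \eqref{eq:assume} holds with $\Gamma=3\ell$ and $\Gamma'=\Psi=O(\ell^2)$. Lemma~\ref{lem:total} now gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:known}]
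Here $N_j=\bar\Delta_j$. For the greedy algorithm, Lemma~\ref{lem:key}(ii) with $k=K$ and Lemma~\ref{lem:mix} give
\begin{equation}\label{eq:known}
\Reg(T)\le2C\,\E\sum_{t\le T}\kappa^t(I^t+1/K).
\end{equation}
We check that information-directed sampling also satisfies \eqref{eq:known}. Suppose $N_j\le\lambda I_j+\varepsilon$ for some $j$, and write $N_x,I_x$ for averages over the chosen distribution $x$. It suffices to show $N_x\le2\lambda I_x+2\varepsilon$. This is immediate in the two degenerate cases. Otherwise, the derivative of $N_x^2/I_x$ in the direction of action $j$ is nonnegative. This says $N_x(1+I_j/I_x)\le2N_j\le2\lambda I_j+2\varepsilon$, and the claim follows on dividing by $1+I_j/I_x$.

It remains to bound the right side of \eqref{eq:known}. First, $\E\kappa^t\le4\,\cU$. Next, fix $z\ge0$. We have $\kappa^t>z$ exactly when the martingale $q^t\{h:U_h>z\}$ exceeds $1/4$. By the maximal inequality, this happens in some round with probability at most $4\Pr[U_{h^*}>z]$. By Lemma~\ref{lem:budget}(ii), the expected sum of $I^t$ from the first such round onward is at most $\ln n$. Therefore
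\[
\E\sum_{t\le T}\kappa^tI^t=\int_0^\infty\E\sum_{t\le T}I^t\,\mathbf 1[\kappa^t>z]\,dz\le4\ln n\int_0^\infty\Pr[U_{h^*}>z]\,dz=4\,\cU\ln n .
\]
So $\Reg(T)=O(\ln n+T/K)\cdot\cU$. Take $K=\lceil T/\lceil\ln n\rceil\rceil$.
\end{proof}

\section{Related Work}\label{sec:rel}

For \textsc{Decision~Tree} with arbitrary weights and known test costs, the best possible ratio is $\Theta(\log n)$ \cite{CPR07,GNR17,ZN25}. Uniform weights allow a smaller ratio, and a constant one in subexponential time \cite{LLM20}. Versions with noisy tests are studied in \cite{CHKK15,CHK17,GJL21,JNNR24}, with ratios that depend on the amount of noise. Chawla et al.\ \cite{CGMT23} relate the uniform case to Pandora's box with correlated values. In these problems, opening a box or running a test has a known cost and is followed by one final decision.

The approximation algorithms of \cite{GM07,GKMR11} assume independent actions and approximate the reward. A constant factor in the reward allows regret linear in $T$. The work closest to ours in its objective is that of Guha and Munagala \cite{GM14}. They compare Thompson sampling with the optimal policy by the number of suboptimal plays, and obtain constant ratios in special cases, such as two actions.

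The work closest in its methods concerns worst-case regret. Amin, Kearns and Syed \cite{AKS11} connected structured bandits to query learning and greedy search. The decision-estimation coefficient \cite{FKQR21,FGH23,GR23,CFH24} characterizes the minimax regret of a finite class, under growth conditions, up to logarithmic factors and terms of order $\sqrt T$. From these papers we take the reference run, the idea of stopping it early, and the use of observed rewards to compare means. What is new here is the comparison with the optimum for an arbitrary prior, through the bonus and its analysis, together with the hardness results. Graves and Lai \cite{GL97} give a different kind of instance optimality, which holds as $T\to\infty$ with the instance fixed.

Trading regret against information goes back to Russo and Van Roy \cite{RV16,RV18}. The last step of Definition~\ref{def:greedy} is a simplified form of their rule. Lattimore and Gy\"orgy \cite{LG21} observed that this rule is nearly optimal for a whole family of tradeoffs, and Lemma~\ref{lem:mix} is in that spirit. Favoring hypotheses of high value is also the idea of Zhang's feel-good Thompson sampling \cite{Zha22}, which modifies the posterior where we modify the price of evidence.

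Exact planning for a prior over finitely many Markov decision processes is PSPACE-hard \cite{SKD21}. Efficient Bayesian methods such as \cite{KN09,ORV13} have guarantees that grow polynomially with the number of states and controls.

\section{Conclusion}\label{sec:con}
We end with three questions.
\begin{enumerate}
\item For noisy outcomes, is the best factor $\log(nT)$ or $\log^2(nT)$? How much of the dependence on $H$ in Theorem~\ref{thm:mdp} is necessary?
\item Both hardness proofs use hypotheses with different values. When all values are equal, is there a constant factor algorithm running in subexponential time, like the one in \cite{LLM20}?
\item Our algorithm needs the hypotheses to be listed. What can be achieved for a prior that is given implicitly?
\end{enumerate}

\appendix

\section{Proof of Theorem~\ref{thm:mdp}}\label{app:mdp}

Treat an episode as one round. An action $j$ is a deterministic, history-dependent rule for one episode, and its outcome is the trajectory. This is an instance of \BB{} with $\sigma\le1/2$ and a very large finite action set. We need a surrogate for which the greedy step is tractable.

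\subsection{Defining the surrogate}
Given $q$, let the \emph{averaged process} have transitions $\bar P(\cdot\mid i,s,u)=\sum_hq_hP_h(\cdot\mid i,s,u)$. Let $R_j$ be the law of the trajectory of $j$ in this process, and put
\[
D_j(h)=4\,\E_{R_j}\sum_{i=1}^H\Hel\bigl(P_h(\cdot\mid i,s_i,u_i),\,\bar P(\cdot\mid i,s_i,u_i)\bigr)\le4H .
\]
This is a surrogate by Lemma~\ref{lem:chain}.

\subsection{Runtime}
The values $b_h$ are computed by backward induction. Both $N_j$ and $\bar D_j$ are affine functions of the probabilities with which $j$ visits the triples $(i,s,u)$ in the averaged process. These vectors of probabilities lie in the polytope defined by the flow equations, and each vertex of that polytope comes from a deterministic Markov rule. So $j_1$ is an optimal vertex of a linear program. If $N_{j_1}>0$, then $j_2$ is an optimal vertex of a linear-fractional program with positive denominator. Both can be found in polynomial time.

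\subsection{Approximation guarantee}
\begin{lemma}
We have $D_j(h)\le32H\cdot\Hel(P_{j,h},M_j)+16H^2I_j$. Consequently $\bar D_j\le32H^2I_j$.
\end{lemma}
\begin{proof}
Fix a step $i$. Let $P'$ and $R'$ be the laws of the trajectory up to $s_{i+1}$ under $P_{j,h}$ and $R_j$. Let $Q'$ follow $R_j$ up to $(s_i,u_i)$ and then make one transition according to $P_h$. The expectation of the $i$th summand in $D_j(h)$ equals $\Hel(Q',R')$. Since $Q'$ and $P'$ share their last transition, $\Hel(Q',P')$ equals the distance between the marginals of $R_j$ and $P_{j,h}$ up to $(s_i,u_i)$. Hence
\[
\Hel(Q',R')\le2\Hel(Q',P')+2\Hel(P',R')\le4\Hel(P_{j,h},R_j).
\]
Summing over $i$,
\[
D_j(h)\le16H\cdot\Hel(P_{j,h},R_j)\le32H\cdot\Hel(P_{j,h},M_j)+16H\cdot\KL(M_j\|R_j).
\]
Let $q^{(i)}$ be the posterior just before the $i$th transition of the episode. Under $M_j$ that transition is the $q^{(i)}$-mixture of the $P_h$, and under $R_j$ it is the $q$-mixture. The chain rule and data processing for $\KL$ give $\KL(M_j\|R_j)\le\sum_i\E_{M_j}\KL(q^{(i)}\|q)$. Each term is the mutual information between $h^*$ and a prefix of the trajectory, and so is at most $I_j$. This proves the first claim. Averaging it over $h\sim q$ gives the second.
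\end{proof}

By this lemma and Lemma~\ref{lem:budget}, condition \eqref{eq:assume} holds with $\Gamma=\Gamma'=96H\ell+32H^2\Psi=O(H^2\ell^2)$. Also $D_j(h)\le4H\le\Gamma$. Lemma~\ref{lem:total} with $T'=T$ and $K=\lceil T/(H^2\ell^3)\rceil$ proves Theorem~\ref{thm:mdp}. \qed

\section{Tightness of Theorems~\ref{thm:main} and~\ref{thm:det}}\label{app:hard}

Each proof starts from a covering problem with optimum $B\ge1$ and an integer $u$. It builds an instance, with polynomial size and horizon, for which
\begin{equation}\label{eq:gap}
Bu/8\le\OPT(T)\le2Bu .
\end{equation}
The regret of a polynomial time policy can be estimated within $\pm u/16$ by simulation. So a guarantee $\Reg(T)\le\lambda\,\OPT(T)+u$ lets us estimate $B$ within a factor $O(\lambda+1)$ in randomized polynomial time.

\subsection{Proof of Proposition~\ref{prop:mult}}
It is NP-hard to estimate the optimum $B$ of \textsc{Set~Cover} on $z$ elements within a factor $\frac12\ln z$ \cite{DS14}. Take $u=z^{\lceil2/\varepsilon\rceil}$ disjoint copies of an instance, and let $T=z^2u$. Then $T^{1-\varepsilon}\le u$. There is a hypothesis $h_0$ of weight $1/2$, and one of weight $1/(2zu)$ for each element of each copy. Thus $\ell=O(\varepsilon^{-1}\ln z)$. The actions are as follows.
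\begin{enumerate}
\item \emph{Idling} has reward $1/2$ and reveals nothing.
\item \emph{Guessing} an element $e$ has reward $1$ if $h^*=e$, and $0$ otherwise.
\item \emph{Testing} a set of one copy has reward $0$, and names $h^*$ if $h^*$ lies in that set.
\end{enumerate}
Testing an optimal cover of every copy, and then guessing or idling, has regret at most $Bu$.

Conversely, follow a deterministic policy under $h_0$. Call an element covered if it is guessed or lies in a tested set. If at least $u/2$ copies are fully covered, the policy makes at least $Bu/2$ guesses and tests. Each has regret $1/2$ under $h_0$, so $\Reg(T)\ge Bu/8$. Otherwise the uncovered elements have total weight at least $1/(4z)$. Under each of them the policy behaves as under $h_0$, and loses at least $1/2$ per round. So $\Reg(T)\ge T/(8z)\ge Bu/8$.

This proves \eqref{eq:gap}. The proposition follows when $c$ is a small enough multiple of $\varepsilon$. \qed

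\subsection{Proof of Proposition~\ref{prop:add}}
In \textsc{Red-Blue~Set~Cover} one must choose sets that cover all blue elements and as few red elements as possible. Let $z$ bound the number of elements and the number of sets, and assume $z$ is large. For every constant $c'$, it is NP-hard to estimate the optimum $B$ within a factor $(\ln z)^{c'}$ \cite{CDKM00,DS04}. We may assume $B\ge1$. Put
\[
u=z^{\lceil4/\varepsilon\rceil},\qquad L=z^{10}u^2,\qquad\theta=\frac1{z^6u},\qquad\alpha=\frac1{z^{11}u},\qquad T=z^{15}u^2 .
\]
Then $T^{1/2-\varepsilon}\le u$. We will use $\theta L=\alpha T=z^4u$, $\ \theta^2L=z^{-2}$ and $\alpha Lz=u$.

There is a hypothesis $h_0$ of weight $1/2$, and the elements share the remaining weight equally. Thus $\ell=O(\varepsilon^{-1}\ln z)$, and it suffices to prove \eqref{eq:gap}. All rewards lie in $\{0,1\}$. Some actions \emph{fire} at random, independently of everything else, and the policy sees whether they do.
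\begin{enumerate}
\item \emph{Idling} has mean reward $1/2$.
\item \emph{Guessing} a blue element $e$ has mean $1/2+\alpha$ if $h^*=e$, and $1/2-\alpha$ otherwise.
\item \emph{Probing} a red element $v$ has reward $0$. It fires with probability $1/u$, and then reports whether $h^*=v$.
\item \emph{Scanning} a set has mean $1/2-\theta$ if $h^*$ is a red element of the set, and $1/2$ otherwise. It fires with probability $1/L$, and then names $h^*$ if $h^*$ is a blue element of the set.
\end{enumerate}
Blue hypotheses have value $1/2+\alpha$, and all others have value $1/2$.

\paragraph{Upper bound.}
Probe each of the $B$ red elements of an optimal solution until it fires. If one of them is $h^*$, idle from then on. Otherwise scan each set of the solution until it fires. Then guess the blue element that was named, or idle if there is none. The probes have expected regret at most $Bu$. The scans have regret only under blue hypotheses, and at most $\alpha Lz=u$ in expectation. So $\OPT(T)\le2Bu$.

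\paragraph{Lower bound.}
Let a policy have regret $R$. We show $B\le8R/u$. Since $B\le z$, we may assume $R\le zu$. The regret is at most $2R$ under $h_0$, and at most $2z^2u$ under any element. So under $h_0$ the expected number of probes that fire is at most $4R/u$, and the expected number of guesses is at most $2R/\alpha$. Write $\Pr_h$ for probability given $h^*=h$.

Fix a red element $v$. Stop the run at the first firing of a probe of $v$ or a scan containing $v$, before the report is revealed. Let $F_v$ be the event that this happens and the action is a scan. Under any $h$, the expected number of scans containing $v$ in the stopped run is $L\Pr_h[F_v]\le L$. Each has regret $\theta$ under $v$, so
\[
\Pr\nolimits_v[F_v]\le2z^2u/(\theta L)=2z^{-2}.
\]
The stopped runs under $v$ and $h_0$ differ only in the rewards of these scans. Each such reward contributes squared Hellinger distance at most $2\theta^2$. By Lemma~\ref{lem:chain}, the distance between the runs is at most $8\theta^2L=8z^{-2}$. Lemma~\ref{lem:change}(i) gives $\Pr_{h_0}[F_v]=O(z^{-2})$.

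Fix a blue element $e$. Stop the run at the first firing of a scan containing $e$, before the report is revealed. Let $F_e$ be the event that there is no such firing and $e$ is guessed at most $T/2$ times. On $F_e$ the regret under $e$ is at least $\alpha T/2$, so $\Pr_e[F_e]\le4z^{-2}$. The stopped runs under $e$ and $h_0$ differ only in the rewards for guessing $e$, each of which contributes at most $4\alpha^2$. By Lemma~\ref{lem:chain}, with the expectation taken under $h_0$, their distance is at most $16\alpha^2\cdot2R/\alpha\le32z^{-10}$. So $\Pr_{h_0}[F_e]=O(z^{-2})$.

Under $h_0$, the probability of more than $T/2$ guesses is at most $4R/(\alpha T)\le4z^{-3}$. The probability that more than $8R/u$ probes fire is at most $1/2$. By a union bound, some run under $h_0$ avoids these two events and all the events $F_v$ and $F_e$. In that run, the sets whose scans fired cover all blue elements, and each red element of these sets has a probe that fired. Hence $B\le8R/u$, which proves \eqref{eq:gap}. \qed

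\section{Proof of Corollaries~\ref{cor:disc} and~\ref{cor:profile}}\label{app:cor}

\begin{proof}[Proof of Corollary~\ref{cor:disc}]
Let $\tau$ be independent of everything else, with $\Pr[\tau\ge t]=\gamma^{t-1}$. The discounted regret of any policy is $\E\,\Reg(\tau)$, so $\OPT_\gamma\ge\E\,\OPT(\tau)$. The rounds after $T$ contribute at most $\gamma^T/(1-\gamma)\le1$. Apply \eqref{eq:main2} with $T'=\min(\tau,T)$, take expectations, and use $\E\sqrt\tau\le(1-\gamma)^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:profile}]
Let $w_h\ge1$ be the right side of \eqref{eq:main2} at $T'=T$, with $v_h$ in place of $\OPT(T)$. Given a distribution $\lambda$ on $[n]$ with full support, run the greedy algorithm with the prior $p_h\propto\lambda_h/w_h$. Let $V'_h$ be its regret under $h$. Since $\OPT(T)\le\sum_hp_hv_h$, Theorem~\ref{thm:main} gives $\sum_hp_hV'_h\le\sum_hp_hw_h$. Equivalently, $\sum_hλ_hV'_h/w_h\le1$.

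Choose $\lambda$ by multiplicative weights \cite{FS99}. In each iteration, simulate the current policy once under each $h$, and give $h$ the gain $\sum_t\Delta_{J_t}(h)/w_h\in[0,T]$. After $O(T^2\ln n)$ iterations, the average gain of every $h$ exceeds the average $\lambda$-weighted gain by at most $1$. The latter has expectation at most $1$. So the policy of a uniformly random iteration has expected regret at most $2w_h$ under each $h$.
\end{proof}

\end{document}
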